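\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}

\newcommand{\CP}{\mathbb{C}\mathbb{P}^1}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tS}{\tilde{\Sigma}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pr}{\mathrm{pr}}

\title{A short proof of the analytic continuation of Riccati holonomy germs along Brownian paths.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a Riccati foliation and a section of the fibration whose developing map is onto. Hussenot Desenonges proved that, for non elementary monodromy, holonomy germs from a fibre or a section to this section continue analytically along almost every Brownian path. We give a short proof of this theorem and of its dual form, which says that the developed image of a Brownian path has no limit. The proof consists of two elementary estimates and a maximum principle. It uses neither random matrix products nor the Furstenberg--Lyons--Sullivan discretization, and it needs no hypothesis on the monodromy.
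\end{abstract}

\section{Introduction.}

Let a path in a leaf of a holomorphic foliation join two regular points, at each of which a complex curve crosses the foliation transversally. Sliding along the nearby leaves gives a germ of biholomorphism from the first curve to the second, called a \emph{holonomy germ}. How far can it be continued?

For germs between lines in $\mathbb{C}\mathbb{P}^2$, Loray \cite{L} conjectured that only countably many points obstruct the continuation. Calsamiglia, Deroin, Frankel and Guillot \cite{CDFG} disproved this: in some of their examples, every point of the source line is a singularity. Hussenot Desenonges \cite{H1} then found that these same germs continue along almost every Brownian path.

The examples come from \emph{Riccati foliations}. Such a foliation $\mathcal{F}$ lives on a holomorphic $\CP$-bundle $\Pi:M\to X$ over a compact Riemann surface. Finitely many fibres are invariant and contain the singular points, and the others are transverse to $\mathcal{F}$. Each non invariant holomorphic section has a developing map (see section \ref{sectionRiccati}). Our aim is a short proof of the following:

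\begin{maintheorem}\label{theoRiccati}
Consider a Riccati foliation, a non invariant fibre $F$, and the images $\overline{S_0}$, $\overline{S_1}$ of two holomorphic sections $s_0$, $s_1$. Give these three curves any conformal Riemannian metrics, and suppose that the developing map of $\overline{S_0}$ is onto.
\begin{enumerate}
\item Each holonomy germ $h:(F,p)\to(\overline{S_0},p_0)$ continues analytically along almost every Brownian path of $F$ issued from $p$.
\item Each holonomy germ $h:(\overline{S_1},p_1)\to(\overline{S_0},p_0)$ continues analytically along almost every Brownian path of $\overline{S_1}$ issued from $p_1$.
\end{enumerate}
\end{maintheorem}

\paragraph{Complex projective structures. }
As in \cite{H1}, the result is deduced from a dual one. A \emph{branched projective structure} on a Riemann surface $\Sigma$, with universal cover $\tS$, is given by a non constant holomorphic \emph{developing map} $\D:\tS\to\CP$ and a \emph{monodromy representation} $\rho:\pi_1(\Sigma)\to PSL(2,\mathbb{C})$ such that $\D\circ\gamma=\rho(\gamma)\circ\D$ for every deck transformation $\gamma$. We take $\Sigma$ of \emph{finite type} (a compact surface minus a finite set), and we give $\tS$ a complete conformal metric of constant curvature.

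\begin{maintheorem}\label{theoprincipal}
Suppose that the developing map $\D$ of a branched projective structure on a surface of finite type is onto, and let $x_0\in\tS$.
\begin{enumerate}
\item For almost every Brownian path $\omega$ issued from $x_0$, the path $\D(\omega(t))$ accumulates at every point of $\CP$ as $t\to\infty$. In particular, it has no limit.
\item If $h$ is a germ of $\D^{-1}$ with $h(z_0)=x_0$, then $h$ continues analytically along almost every Brownian path issued from $z_0$, for any conformal metric on $\CP$.
\end{enumerate}
\end{maintheorem}

\begin{rem}
For parabolic and non elementary monodromy, these statements contain theorems 1 and 2 of \cite{H1}. The parabolicity hypothesis was removed in \cite{H2}. The other results of \cite{H1}, on Ces\`aro convergence and on developing maps which are not onto, are not considered here.
\end{rem}

\paragraph{The earlier proofs and the present one. }
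Both \cite{H1} and \cite{H2} turn Brownian motion into a random walk by the Furstenberg--Lyons--Sullivan procedure, and then study the resulting products of random matrices through their Cartan decomposition. The first paper relies on the positivity of the Lyapunov exponent and on a conditional Borel--Cantelli argument. The second relies on the divergence of the products and on the asymptotic length of the Brownian word in $\pi_1(\Sigma)$, following Gruet \cite{G}.

Two changes make these tools unnecessary. First, we do not follow the repelling points of the matrices: we show that the developed path hits a \emph{fixed} open set $U$. For this, only upper bounds on Lipschitz constants matter, so no contraction is needed. Second, we treat all the maps $g\circ\D$, $g\in PSL(2,\mathbb{C})$, together. Let $u(n)$ be the supremum of the probabilities of avoiding $U$ forever, when $g$ is $e^n$-Lipschitz and the path starts in a fixed compact disc. For a large constant $A$, we apply the Markov property once, at an integer where $u(n)/(A+\log\log n)$ is maximal, and find that this maximum is zero. No limit theorem is involved.

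The two estimates which enter this argument are of a known kind. The first is that a disc of radius $e^{-n}$ is hit with probability of order $1/n$. This is how surjectivity is used in \cite{H1}, and the same estimate underlies the earlier criterion of Ortega-Cerd\`a and Seip \cite{OS} for a family of discs to be unavoidable. The second is that the winding around a puncture has a Cauchy tail, an idea going back to Spitzer \cite{S}; excursions into the cusps are also used in \cite{H2}. Comparing with a slowly growing function is the classical method of Lyapunov functions for Markov chains (see \cite{MPW}). We use no result of these works.

\paragraph{Organisation of the paper. }
Section \ref{sectionBM} lists the textbook facts that we need. Theorem \ref{theoprincipal} is proved in section \ref{sectionproof}, and theorem \ref{theoRiccati} is deduced from it in section \ref{sectionRiccati}.

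\section{Brownian motion and cusps.}\label{sectionBM}

\paragraph{Brownian motion. }
We write $\PP_x$ and $\EE_x$ for the law and the expectation of a Brownian path $\omega$ issued from $x$. Besides the strong Markov property and the optional stopping of bounded harmonic functions, we use the following facts. See \cite{MP} for the plane; they pass to surfaces through charts.

\begin{teo}[L\'evy]\label{Levy}
Let $f:S\to S'$ be a non constant holomorphic map between Riemann surfaces with conformal metrics, and let $\omega$ be a Brownian motion in $S$. After enlarging the probability space if necessary, there is a Brownian motion $W$ in $S'$ such that
\[f(\omega(t))=W(\theta(t)),\qquad \theta(t)=\int_0^t|f'(\omega(s))|^2\,ds.\]
The clock $\theta$ is continuous and strictly increasing.
\end{teo}

In particular, hitting distributions do not depend on the conformal metric. If $S'$ is compact, $W$ is defined and continuous on all of $[0,\infty[$, even when $\theta$ is bounded.

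Almost surely, a Brownian path avoids a given countable set at all positive times. In $\mathbb{C}$ or $\CP$, it visits every non empty open set at arbitrarily large times. A planar Brownian path issued from $a+ib$, $b>0$, first meets the real axis at a point distributed as $a+b\xi$, where $\xi$ has the Cauchy density $\frac{1}{\pi(1+t^2)}$. Note that $\PP(|\xi|>t)\leq 1/t$.

\paragraph{Cusps. }
Let $\Sigma$ be hyperbolic of finite type, so that $\tS$ is the unit disc $\mathbb{D}$. Small horocyclic neighbourhoods of the punctures lift to a locally finite, $\pi_1(\Sigma)$-invariant family of disjoint open horodiscs (see \cite[Chapter 10]{B}). The complement $T\subset\mathbb{D}$ of their union has compact image in $\Sigma$. For each horodisc $H$ of the family, there is a holomorphic coordinate $w$, mapping $\mathbb{D}$ onto a half-plane, in which $H=\{\mathrm{Im}\,w>0\}$, $\partial H=\mathbb{R}$, and $w\mapsto w+1$ is a deck transformation. If $\Sigma$ is compact, the family is empty and $T=\mathbb{D}$.

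\section{Proof of theorem \ref{theoprincipal}.}\label{sectionproof}

The theorem rests on the following statement.

\begin{pro}\label{prohit}
Let $U\subset\CP$ be open and non empty, and let $x_0\in\tS$. Then $\PP_{x_0}$-almost surely, the path $\D\circ\omega$ meets $U$.
\end{pro}

\paragraph{Proposition \ref{prohit} implies theorem \ref{theoprincipal}. }
The starting point in the proposition is arbitrary. So, by the Markov property, $\D\circ\omega$ almost surely meets $U$ after each integer time. Letting $U$ run through a countable basis of the topology gives item 1.

For item 2, write $\D(\omega(t))=W(\theta(t))$ as in theorem \ref{Levy}, with $W$ a Brownian motion issued from $z_0$. If $\theta$ were bounded, $\D(\omega(t))$ would converge. Hence $\theta$ is almost surely a homeomorphism of $[0,\infty[$, and $\omega\circ\theta^{-1}$ is a lift of the whole path $W$. This lift avoids the critical points of $\D$, which are countably many and different from $x_0$. The germs of $\D^{-1}$ sending $W(s)$ to $\omega(\theta^{-1}(s))$ therefore continue $h$ along $W$. \qed

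\paragraph{Two lemmas. }
If $\tS$ is $\mathbb{C}$ or $\CP$, the proposition follows from recurrence. From now on, $\tS=\mathbb{D}$.

The map $\D$ is open and onto, and so is the projection $\mathbb{D}\to\Sigma$. By compactness, for $r<1$ close enough to $1$, the disc $K=\{|z|\leq r\}$ satisfies
\[x_0\in K,\qquad \D(K)=\CP,\qquad T\subset\bigcup_{\gamma\in\pi_1(\Sigma)}\gamma K.\]
Fix $V=\{|z|<R\}$ with $r<R<1$, and define the stopping times
\[\sigma=\inf\{t\geq0:\ \omega(t)\notin V\},\qquad \tau=\inf\{t\geq\sigma:\ \omega(t)\in T\}.\]

For $g\in PSL(2,\mathbb{C})$, let $\ell(g)$ be the least integer $n\geq0$ such that $g$ is $e^n$-Lipschitz for the spherical distance. Then $\ell(gg')\leq\ell(g)+\ell(g')$. For $z\in T$, put
\[N(z)=\min\{\ell(\rho(\gamma)):\ \gamma\in\pi_1(\Sigma),\ z\in\gamma K\}.\]

\begin{lem}\label{lemhit}
There is $c>0$ such that, for all $x\in K$, $n\geq1$ and $g$ with $\ell(g)\leq n$,
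\[\PP_x\big(g\D(\omega(t))\in U\text{ for some }t\leq\sigma\big)\geq\frac{c}{n}.\]
\end{lem}

\begin{lem}\label{lemcusp}
The time $\tau$ is almost surely finite, and there is $C>0$ such that, for all $x\in K$ and $t\geq0$,
\[\PP_x\big(N(\omega(\tau))>t\big)\leq\frac{C}{1+t}.\]
\end{lem}

\paragraph{The lemmas imply proposition \ref{prohit}. }
For $x\in\mathbb{D}$, $g\in PSL(2,\mathbb{C})$ and integers $n\geq3$, set
\begin{align*}
q(x,g)&=\PP_x\big(g\D(\omega(t))\notin U\text{ for all }t\geq0\big),\\
u(n)&=\sup\{q(x,g):\ x\in K,\ \ell(g)\leq n\}.
\end{align*}
Deck transformations are isometries and $\D$ is equivariant, so $q(\gamma x,g)=q(x,g\rho(\gamma))$. By the definition of $N$, this gives
\begin{equation}\label{eqequiv}
q(z,g)\leq u(n+N(z))\qquad\text{if }z\in T\text{ and }\ell(g)\leq n.
\end{equation}

Write $Y=N(\omega(\tau))$, and let
\[\varphi(t)=\frac{2C+1}{c}+\log\log t\qquad(t\geq3).\]
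By lemma \ref{lemcusp}, for $x\in K$ and $n\geq3$,
\begin{equation}\label{eqdrift}
\begin{split}
\EE_x[\varphi(n+Y)-\varphi(n)]&=\int_0^\infty\frac{\PP_x(Y>t)\,dt}{(n+t)\log(n+t)}\\
&\leq\frac{C}{\log n}\int_0^\infty\frac{dt}{(1+t)(n+t)}=\frac{C}{n-1}\leq\frac{2C}{n}.
\end{split}
\end{equation}

Since $0\leq u\leq1$ and $\varphi\to\infty$, the ratio $u/\varphi$ attains its maximum $\kappa\geq0$ at some integer $n\geq3$. Fix this $n$, and take $x\in K$ and $g$ with $\ell(g)\leq n$. Let $E$ be the event that $g\D(\omega(t))\notin U$ for all $t\leq\sigma$. The strong Markov property at time $\tau\geq\sigma$ gives
\begin{align*}
q(x,g)&\leq\EE_x[\mathbf{1}_E\,q(\omega(\tau),g)]\\
&\leq\kappa\,\EE_x[\mathbf{1}_E\,\varphi(n+Y)]&&\text{by \eqref{eqequiv} and }u\leq\kappa\varphi\\
&\leq\kappa\Big(\PP_x(E)\,\varphi(n)+\frac{2C}{n}\Big)&&\text{by \eqref{eqdrift}, as $\varphi$ increases}\\
&\leq\kappa\Big(\varphi(n)-\frac{c\,\varphi(n)-2C}{n}\Big)&&\text{by lemma \ref{lemhit}}\\
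&\leq u(n)-\frac{\kappa}{n}&&\text{as }c\,\varphi(n)\geq2C+1.
\end{align*}
Taking the supremum over $x$ and $g$, we get $u(n)\leq u(n)-\kappa/n$. So $\kappa=0$ and $u$ vanishes identically. In particular $q(x_0,\mathrm{id})=0$. \qed

\paragraph{Proof of lemma \ref{lemhit}. }
The set $U$ contains a spherical disc, of centre $\zeta$ and radius $\epsilon$ say. On $\overline{V}$, the map $\D$ is Lipschitz from the Euclidean to the spherical distance, with some constant $L$. Fix $0<\delta<\min(\epsilon/L,\,R-r)$.

Since $\D(K)=\CP$, there is $y\in K$ with $g\D(y)=\zeta$. The disc $\Delta=\{|z-y|\leq\delta e^{-n}\}$ lies in $V$, and $g\D(\Delta)\subset U$. So it suffices to bound from below the probability $P$ that $\omega$ meets $\Delta$ before time $\sigma$. If $x\in\Delta$, then $P=1$. Otherwise, consider the Green function of $V$:
\[G(z,y)=\log\frac{|R^2-\bar yz|}{R\,|z-y|}\leq\log\frac{2}{|z-y|}.\]
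As a function of $z$, it is bounded and harmonic on $V\setminus\Delta$, zero on $\partial V$, and at most $n+\log(2/\delta)$ on $\partial\Delta$. Moreover $e^{-G}$ is continuous and less than $1$ on $K\times K$, so $G\geq\beta$ there for a constant $\beta>0$. Stopping $\omega$ when it leaves $V\setminus\Delta$, we obtain
\[\beta\leq G(x,y)\leq P\cdot\big(n+\log(2/\delta)\big).\]
The lemma follows, with $c=\min\big(1,\ \beta/(1+\log(2/\delta))\big)$. \qed

\paragraph{Proof of lemma \ref{lemcusp}. }
Almost surely, $\sigma$ is finite and $\omega(\sigma)\in\partial V$. By the strong Markov property, it is enough to start the path at a point $y\in\partial V$, to check that it reaches $T$ at some first point $Z$, and to bound the tail of $N(Z)$ uniformly in $y$.

A compact set meets only finitely many translates $\gamma K$, so $N$ is bounded on compact subsets of $T$. This settles the case $y\in\partial V\cap T$, where $Z=y$.

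Any other $y$ lies in one of the finitely many horodiscs which meet $\partial V$. Fix one of them, $H$, with its coordinate $w$ and its deck transformation $\alpha:w\mapsto w+1$. We have $N(\alpha^{\pm1}z)\leq N(z)+\ell(\rho(\alpha^{\pm1}))$, and $N$ is bounded on the segment $w\in[0,1]$ of $\partial H\subset T$. Hence there is a constant $C_1$ such that
\[N(z)\leq C_1(1+|w(z)|)\qquad\text{for all }z\in\partial H.\]
Write $w(y)=a+ib$. A planar Brownian path issued from $w(y)$ reaches $\mathbb{R}$ in finite time, and until then it stays in a compact subset of $w(\mathbb{D})$. By theorem \ref{Levy}, $\omega$ also reaches $\partial H$ in finite time, and $w(Z)=a+b\xi$ with $\xi$ a Cauchy variable. As $w$ is bounded on $\partial V$, we get $N(Z)\leq C_2(1+|\xi|)$ with $C_2$ independent of $y$. Therefore $\PP_y(N(Z)>t)\leq\min(1,2C_2/t)$, which gives the required bound. \qed

\section{Analytic continuation of holonomy germs.}\label{sectionRiccati}

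The passage to foliations follows \cite{H1}. We include it for completeness.

\subsection{From Riccati foliations to projective structures.}

Let $\Sigma\subset X$ be the set of points with non invariant fibre, and let $\pr:\tS\to\Sigma$ be its universal cover. Over $\Sigma$, the fibres are compact and transverse to $\mathcal{F}$, so paths of $\Sigma$ lift to the leaves. This yields a holomorphic covering
\[\Phi:\tS\times\CP\to\Pi^{-1}(\Sigma)\]
which identifies $\{x\}\times\CP$ with the fibre over $\pr(x)$ and maps each horizontal $\tS\times\{z\}$ onto a leaf. Its deck transformations are the maps $(x,z)\mapsto(\gamma x,\rho(\gamma)z)$, where $\rho$ is the monodromy representation of $\mathcal{F}$.

The \emph{developing map} $\D_i:\tS\to\CP$ of $\overline{S_i}$ is defined by
\[\Phi(x,\D_i(x))=s_i(\pr(x)).\]
It is holomorphic and $\rho$-equivariant, and $\D_i'(x)\neq0$ exactly when $\overline{S_i}$ is transverse to $\mathcal{F}$ at $s_i(\pr(x))$. By hypothesis $\D_0$ is onto, so theorem \ref{theoprincipal} applies to it.

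\subsection{Proof of theorem \ref{theoRiccati}.}

\paragraph{Item 1. }
The leafwise path which defines $h$ stays in $\Pi^{-1}(\Sigma)$. Lift it to a horizontal path from $(x,z_0)$ to $(x_0,z_0)$, and identify $F$ with $\CP$ by $\Phi(x,\cdot)$. Then $h=s_0\circ\pr\circ k$, where $k$ is the germ of $\D_0^{-1}$ with $k(z_0)=x_0$. By theorem \ref{theoprincipal}, $k$ continues along almost every Brownian path, hence so does $h$.

\paragraph{Item 2. }
Suppose first that $p_1\in s_1(\Sigma)$. The leafwise path lifts to a horizontal path from $(x_1,z_0)$ to $(x_0,z_0)$, where $\D_i(x_i)=z_0$ and $\D_i'(x_i)\neq0$ for $i=0,1$. With $k$ as above, we have
\[h\circ s_1\circ\pr=s_0\circ\pr\circ k\circ\D_1\qquad\text{near }x_1.\]
A Brownian path $\omega$ of $\overline{S_1}$ issued from $p_1$ almost surely avoids the finite set $\overline{S_1}\setminus s_1(\Sigma)$. So it lifts through the covering $s_1\circ\pr$ to a path $\tilde\omega$ issued from $x_1$, which is Brownian for the pulled back metric. By theorem \ref{Levy}, $\D_1(\tilde\omega(t))=W(\theta(t))$, where $W$ is a Brownian motion in $\CP$ issued from $z_0$ and $\theta(t)$ is finite for every $t$. Almost surely, $k$ continues along $W$. Then $k\circ\D_1$ continues along $\tilde\omega$, and $h$ continues along $\omega$.

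Suppose now that $p_1$ lies on an invariant fibre. Take a small closed disc around $p_1$ in $\overline{S_1}$, on a neighbourhood of which $h$ is defined by sliding along the leaves. If the disc is small enough, the germ of $h$ at each point of its boundary is a holonomy germ based in $s_1(\Sigma)$. The previous case and the strong Markov property at the exit time of the disc finish the proof. \qed

\end{document}
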